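# The optimal bound for the cohomological dimension of unordered configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallel proved that the space of $k$ unordered points in a closed $r$-connected $d$-manifold has no cohomology, with coefficients in its orientation sheaf, above degree $(d-1)k-r+1$. He gave a similar bound for open manifolds. We replace both bounds by the optimal ones, for every $k$ and $r$. The new bounds depend on the expansions of $k$ in prime bases, and they are equalities under a condition on one Betti number. The proof rests on a formula for all the mod $p$ cohomology groups in terms of the cup product of the manifold.

## 1. Introduction

Throughout, $N$ is a connected $d$-manifold without boundary, $d\ge1$, whose one-point compactification $N^+$ has the pointed homotopy type of a finite complex. Put $\bar N=N$ if $N$ is closed, and $\bar N=N^+$ if $N$ is open (that is, non-compact).

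This includes $N=M-(U\cup\partial M)$, where $M$ is compact and $U\subset M-\partial M$ is a closed cofibration, as in [Ka, §3.1]. Indeed $N^+$ is then a compact ANR, so has finite type [We].

Let $B(N,k)$ be the space of $k$-element subsets of $N$, and let $\pm R$ be its orientation sheaf with stalk $R$. Write
$$\operatorname{cd}(N,k)=\operatorname{cohdim}_{\pm\mathbb Z}B(N,k)=\max\{i: H^i(B(N,k);\pm\mathbb Z)\neq0\}.$$
The coefficients are untwisted when $N$ is orientable and $d$ is even.

### 1.1 Previous results

Kallel's main theorem [Ka, Theorem 1.1] says that if $\bar N$ is $r$-connected and $k\ge2$, then
$$\operatorname{cd}(N,k)\le\begin{cases}(d-1)k-r,&N\text{ open},\\(d-1)k-r+1,&N\text{ closed}.\end{cases}\tag{1}$$
To my knowledge this is still the best general bound.

For orientable even-dimensional $N$, Yameen [Ya] showed that (1) is attained with $r=0$ when $b_{d-1}(N)\ge1$ in the open case, and when $b_{d-1}(N)\geq 2$ and $k\ge3$ in the closed case. He asked for the pattern when $b_{d-1}(N)=0$, and conjectured that the top group is then finite for large $k$.

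The cohomology of $B(N,k)$ is known over $\mathbb F_2$ [BCT] and over $\mathbb Q$ [Kn]. The difficulty is at odd primes, where [BCT] covers untwisted coefficients only for odd $d$, and does not cover $\pm\mathbb F_p$. Complete answers were known for special manifolds, notably $\mathbb R^d$ [Co] and orientable surfaces with one boundary component [BS]. The recent paper [IR] gives partial results for the closed torus.

### 1.2 The optimal bound

Fix $r\ge0$. For a prime $p$, a *$p$-partition* is a partition all of whose parts have the form $p^j$ or $2p^j$, with $j\ge0$. An even part *costs* $r$, and an odd part $q$ costs $r+q-1$. The cost of a partition is the sum of the costs of its parts.

Let $\sigma_{r,p}(k)$ be the least cost of a $p$-partition of $k$. Thus $\sigma_{r,2}(k)=r\alpha(k)$, where $\alpha(k)$ is the binary digit sum of $k$.

For closed manifolds, put
$$c_r(0)=0,\qquad c_r(2)=2r,\qquad c_r(m)=r\lfloor m/2\rfloor-1\quad(m\ne0,2).$$
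For odd $p$, let $\tau_{r,p}(k)$ be the minimum of $c_r(m)+\operatorname{cost}(\lambda)$, where $0\le m\le k$ and $\lambda$ is a $p$-partition of $k-m$ with no part equal to $1$ or $2$. Let
$$\tau_{r,2}(k)=\min\{r\alpha(k),\ r\alpha(k-1)-1\}.$$
Finally, set
$$\sigma_r(k)=\min_p\sigma_{r,p}(k),\qquad \tau_r(k)=\min_p\tau_{r,p}(k).$$

**Theorem A.** *Let $k\ge2$. Suppose that $\tilde H_i(\bar N;\mathbb Z)=0$ for $i\le r$, and let $b$ be the rank of $H_{r+1}(\bar N;\mathbb Z)$.*

*(a) If $N$ is open, then*
$$\operatorname{cd}(N,k)\le(d-1)k-\sigma_r(k).$$
*Equality holds if $r$ is even and $b\ge1$, or if $r$ is odd and $b\ge\alpha(k)$.*

*(b) If $N$ is closed, then*
$$\operatorname{cd}(N,k)\le(d-1)k-\tau_r(k).$$
*Equality holds if $r$ is even and $b\ge2$, or if $r$ is odd and $b\ge\alpha(k)$.*

Both bounds are therefore optimal for every $k$, even when $\bar N$ is required to be $r$-connected. For (a), with $d\ge r+2$, take the interior of a boundary connected sum of enough copies of $S^{d-r-1}\times D^{r+1}$. For (b), with $d\ge2r+2$, take a connected sum of enough copies of $S^{r+1}\times S^{d-r-1}$. Outside these ranges of $d$, the space $\bar N$ has the homology of a sphere.

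For example, $\operatorname{cd}(S^3\times S^3,k)=5k-\tau_2(k)$ for all $k\geq2$. For $k=12$ this is $56$, whereas (1) gives the bound $59$.

**Corollary 1.** *For $k\ge2$ we have $\sigma_r(k)\ge r$ and $\tau_r(k)\ge r-1$, so Theorem A implies (1). Moreover:*

*(i) For $r\ge1$, Theorem A is strictly stronger than (1) unless $k=2p^j$ in the open case, or $k\in\{2,\,2p^j+1\}$ in the closed case, with $p$ prime and $j\geq 0$.*

*(ii) If $H_1(\bar N;\mathbb Z)=0$ and $0<\varepsilon<1$, then for all $k$ in a set of density one,*
$$(\log k)^{1-\varepsilon}\le(d-1)k-\operatorname{cd}(N,k)\le(d-1)\log_2(k+1).$$

*(iii) If $H_1(\bar N;\mathbb Q)=0$, the top non-zero group $H^*(B(N,k);\pm\mathbb Z)$ is finite for all large $k$. This proves Yameen's conjecture for the manifolds considered here.*

### 1.3 All the mod $p$ cohomology groups

Fix an odd prime $p$ and write $\mathbb F=\mathbb F_p$. Vector spaces are bigraded by *degree* and *weight*, and signs depend only on degree. The symbol $\langle2\rangle$ doubles weights. Tor is graded by total degree and weight.

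Let $V=\tilde H_*(N^+;\mathbb F)$, placed in weight one. It is dual to $H_c^*(N;\mathbb F)$. Let $\Gamma(V)$ be the algebra that is polynomial on $V_0$, exterior on the odd part of $V$, and a divided power algebra on the positive even part.

The dual of the cup product, followed by multiplication, is a map
$$\Delta:V\to V\otimes V\to\Gamma^2(V).$$
It extends to an algebra map $\Gamma(V)\langle2\rangle\to\Gamma(V)$ preserving divided powers.

For a multiset $G$ of bidegrees $(a,w)$ with $w\geq1$, let $L(G)$ be the tensor product of one algebra for each element of $G$. That algebra is $\Lambda(g)$ if $a$ is odd, $\mathbb F[g]/(g^p)$ if $a$ is positive and even, and $\mathbb F[g]$ if $a=0$. Here $g$ has bidegree $(a,w)$.

If all degrees in $G$ are positive, define $\Phi G$ by these replacements:

- for $a$ odd, replace $(a,w)$ by $(p^j(a+1),p^jw)$ for all $j\ge0$;
- for $a$ even, replace $(a,w)$ by $(a+1,w)$ together with $(p^j(pa+2),p^{j+1}w)$ for all $j\ge0$.

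Put $G_1=\{(1,1)\}$, $G_{n+1}=\Phi G_n$, and $G_n^-=\{(a,w)\in G_n:a<nw\}$. Note that $G_1^-$ and $G_2^-$ are empty.

**Theorem B.** *Place $H^{dk-i}(B(N,k);\pm\mathbb F)$ in degree $i$ and weight $k$. Then, as bigraded vector spaces,*
$$\bigoplus_{i,k}H^{dk-i}(B(N,k);\pm\mathbb F)\cong\operatorname{Tor}^{\Gamma(V)\langle2\rangle}(\Gamma(V),\mathbb F)\otimes\bigotimes_{n\ge3}\Big(L(G_n^-)\otimes L(\Phi G_n^-)\langle2\rangle\Big)^{\otimes\dim V_n}.$$

In particular, for orientable $N$ of a given even dimension, the mod $p$ Betti numbers of $B(N,k)$ depend only on the ring $H_c^*(N;\mathbb F_p)$. For punctured surfaces this is the additive formula of [BS, Theorem B]. Section 4.2 treats untwisted coefficients for non-orientable even-dimensional manifolds.

When the equality conditions of Theorem A fail, I do not give a closed formula for $\operatorname{cd}(N,k)$. It is still determined exactly by Theorem B, equation (3) and Lemma 2 below.

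The starting point is the relation between symmetric and truncated products from [BCM], in the derived form given by Randal-Williams [RW]. He uses a formality argument over $\mathbb Q$. The key observation here is that such an argument also works at odd primes.

## 2. Duality and the prime 2

For a pointed space or simplicial set $X$, let
$$T_kX=(X^{\wedge k}/\text{fat diagonal})/\Sigma_k.$$
This functor preserves pointed homotopies, and $T_k(N^+)=B(N,k)^+$.

Choose a finite pointed simplicial set $Y$ with $|Y|\simeq N^+$. Poincaré duality and homotopy invariance of Čech cohomology give
$$H_{dk-i}(B(N,k);\pm R)\cong H^i_c(B(N,k);R)\cong\tilde H^i(T_kY;R).$$
So the integral groups are finitely generated, and for every prime $p$,
$$H^{dk-i}(B(N,k);\pm\mathbb F_p)\cong\tilde H_i(T_kY;\mathbb F_p).\tag{2}$$

Let $\mathcal H(Y)=\bigoplus_k\tilde H_*(T_kY;\mathbb F_p)$, with the $k$th summand in weight $k$. The *defect* of a homogeneous element is its degree minus its weight. Let $\delta_p(k)$ be the least defect of a non-zero element of weight $k$ in $\mathcal H(Y)$, or $\infty$ if there is none. By universal coefficients,
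$$\operatorname{cd}(N,k)=(d-1)k-\min_p\delta_p(k).\tag{3}$$

We use the following standard facts [Do]. A map of simplicial vector spaces is determined up to simplicial homotopy by its effect on $\pi_*$. Functors applied levelwise preserve simplicial homotopies. The reduced linearization $P=\tilde{\mathbb F}_pY$ is homotopy equivalent to $\bigoplus_v\tilde{\mathbb F}_pS^{|v|}$, where $v$ runs over any chosen homogeneous basis of $\pi_*P$.

**Lemma 2.** *Let $\rho+1$ be the least degree in which $\tilde H_*(\bar N;\mathbb F_2)$ is non-zero. Then $\delta_2(k)=\sigma_{\rho,2}(k)$ if $N$ is open, and $\delta_2(k)=\tau_{\rho,2}(k)$ if $N$ is closed. In particular, $\delta_2(k)\le(d-1)\alpha(k)$.*

*Proof.* This is essentially contained in [BCT]. Over $\mathbb F_2$, the space $\bigoplus_k\tilde{\mathbb F}_2T_kY$ is the levelwise exterior algebra on $P$. Hence $\mathcal H(Y)\cong\bigotimes_v\mathcal H(S^{|v|})$.

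For $n\ge1$, the top mod 2 cohomology of $B(\mathbb R^n,k)$ lies in degree $(n-1)(k-\alpha(k))$; see [Co] or [Ka, §1.1]. By (2), the least defect of $\mathcal H(S^n)$ in weight $k$ is $(n-1)\alpha(k)$.

The factor $\mathcal H(S^0)$ occurs once if $N$ is closed and not at all otherwise. It has basis $1,e$, where $e$ has weight $1$ and defect $-1$.

The formulas now follow from $\alpha(k+l)\le\alpha(k)+\alpha(l)$. Finally, $\rho\le d-1$ because of the mod 2 fundamental class. ∎

## 3. Symmetric algebras at an odd prime

In Sections 3 and 4, $p$ is odd. Write $\mathsf C$ for normalized chains. For a simplicial commutative $\mathbb F$-algebra $\mathcal R$, we use two classical facts [Ca, Ri].

- $\mathsf C\mathcal R$ is a strictly graded-commutative dg algebra under the shuffle product. Every chain $z$ of positive even degree satisfies $z^p=0$, since $\Sigma_p$ permutes the shuffles in $z^p$ freely without changing the terms.
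- $\pi_*\mathcal R$ has natural divided powers $\gamma_i$ on elements of positive even degree, satisfying the usual identities.

The first fact has the following consequence.

$(\ast)$ *Any assignment of cycles of the right degrees to the generators of $L(G)$ extends uniquely to a dg algebra map $L(G)\to\mathsf C\mathcal R$.*

### 3.1 Formality

**Proposition 3.** *Let $f:\mathcal A'\to\mathcal A$ be a map of weight-graded simplicial commutative algebras, both equal to $\mathbb F$ in weight zero. Suppose that $f$ is levelwise flat, and that $A'=\pi_*\mathcal A'$ and $A=\pi_*\mathcal A$ are each of the form $L(G)$. Then*
$$\pi_*(\mathcal A\otimes_{\mathcal A'}\mathbb F)\cong\operatorname{Tor}^{A'}(A,\mathbb F).$$

*Proof.* By flatness, the bar construction $\operatorname{Bar}(\mathcal A,\mathcal A',\mathbb F)$ resolves $\mathcal A\otimes_{\mathcal A'}\mathbb F$ levelwise. By the Eilenberg–Zilber theorem, the left side is therefore the homology of $\mathsf C\mathcal A\otimes^{\mathbb L}_{\mathsf C\mathcal A'}\mathbb F$.

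Choose cycles representing the generators of $A'$ and $A$. By $(\ast)$ we obtain dg algebra maps $i':A'\to\mathsf C\mathcal A'$ and $i:A\to\mathsf C\mathcal A$ inducing the identity on homology.

Let $\mathcal A^I=\operatorname{Map}(\Delta^1,\mathcal A)$, formed in each weight. It is a simplicial commutative algebra, and both evaluations $\mathrm{ev}_0,\mathrm{ev}_1:\mathcal A^I\to\mathcal A$ are weak equivalences.

For a generator $g$ of $A'$, the cycles $fi'(g)$ and $if_*(g)$ are homologous. They therefore define homotopic based maps from a sphere to $\mathcal A$. A homotopy between them is a cycle of $\mathsf C\mathcal A^I$ with these two evaluations. By $(\ast)$, these cycles define a dg algebra map $h:A'\to\mathsf C\mathcal A^I$ with
$$\mathrm{ev}_0h=fi',\qquad \mathrm{ev}_1h=if_*.$$

Consequently
$$\mathsf C\mathcal A\xleftarrow{\mathrm{ev}_0}\mathsf C\mathcal A^I\xrightarrow{\mathrm{ev}_1}\mathsf C\mathcal A\xleftarrow{\ i\ }A$$
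is a chain of quasi-isomorphisms of dg $A'$-modules. The actions are through $fi'$, $h$, $if_*$ and $f_*$ respectively. Since $i'$ is a quasi-isomorphism,
$$\mathsf C\mathcal A\otimes^{\mathbb L}_{\mathsf C\mathcal A'}\mathbb F\simeq\mathsf C\mathcal A\otimes^{\mathbb L}_{A'}\mathbb F\simeq A\otimes^{\mathbb L}_{A'}\mathbb F.\qquad∎$$

We recall the standard resolution [Ca, Ta]. Let $f:L(G)\to A$ be a map of graded-commutative algebras, with all degrees in $G$ positive. Then $\operatorname{Tor}^{L(G)}(A,\mathbb F)$ is the homology of the dg algebra $A\otimes\bigotimes_gR_g$, where $\partial A=0$ and
$$\begin{aligned}
|g|\text{ odd}:\quad&R_g=\Gamma(sg),&&\partial\gamma_i(sg)=f(g)\gamma_{i-1}(sg);\\
|g|\text{ even}:\quad&R_g=\Lambda(sg)\otimes\Gamma(\varphi g),&&\partial(sg)=f(g),\quad\partial\gamma_i(\varphi g)=f(g)^{p-1}sg\,\gamma_{i-1}(\varphi g).
\end{aligned}\tag{4}$$
If $g$ has bidegree $(a,w)$, then $sg$ has bidegree $(a+1,w)$ and $\varphi g$ has bidegree $(pa+2,pw)$.

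For $y$ of positive even degree, $\Gamma(y)$ is the tensor product of the height $p$ truncated polynomial algebras on the $\gamma_{p^j}(y)$. Hence $\bigotimes_gR_g=L(\Phi G)$. In particular,
$$\operatorname{Tor}^{L(G)}(\mathbb F,\mathbb F)\cong L(\Phi G).\tag{5}$$

### 3.2 Spheres

Let $H_n=\pi_*\operatorname{Sym}(\tilde{\mathbb F}S^n)$, with $\operatorname{Sym}^w$ in weight $w$. It is a Hopf algebra, with coproduct $\psi$ and a primitive class $v$ of bidegree $(n,1)$. Clearly $H_0=\mathbb F[v]$.

The next lemma is Cartan's calculation [Ca]. We derive it in the form we need.

**Lemma 4.** *Let $n\ge1$.*

*(a) Every weight in $G_n$ is a power of $p$, and $(n,1)$ is the only element of weight one.*

*(b) Every $(a,w)\in G_n$ satisfies $n+2(w-1)\le a\le nw$.*

*(c) If $n\ge2$, then $G_n$ contains $(n+2(p^j-1),p^j)$ for every $j\ge0$.*

*(d) As algebras, $H_n\cong L(G_n)=\Gamma(v)\otimes L(G_n^-)$, where $\Gamma(v)$ is spanned by $1$, $v$ and, for even $n$, the divided powers of $v$.*

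*Proof.* Parts (a) and (c) follow by induction, since $G_2=\{(2p^j,p^j):j\ge0\}$ and $\Phi$ always produces $(a+1,w)$ from $(a,w)$.

For (b), suppose that $a-2w\ge n-2$ and $a\le nw$. Then
$$p^j(a+1-2w)\ge n-1,\qquad a+1\le(n+1)w,$$
with equality in the second inequality only for $w=1$. If $a$ is even, then $n\ge2$, and
$$p^j(pa+2-2pw)\ge n,\qquad pa+2<(n+1)pw.$$
This proves (b) by induction. It also identifies the elements of $G_n$ with $a=nw$. For odd $n$ there is only $(n,1)$. For even $n$ they are the $(np^j,p^j)$, once each.

For (d), regrade $H_n$ by degree plus twice the weight. It is then a connected commutative Hopf algebra of finite type, in which $p$th powers of positive-degree elements vanish. By Borel's theorem [MM, Theorem 7.11], it is a tensor product of exterior algebras and truncated polynomial algebras of height $p$. Bihomogeneous lifts of a basis of its indecomposables give a surjection $L(G)\to H_n$ for some $G$. This is an isomorphism by a dimension count.

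Embed $\tilde{\mathbb F}S^n$ in a contractible simplicial vector space, and apply Proposition 3 to the induced map of symmetric algebras. This gives
$$H_{n+1}\cong\operatorname{Tor}^{H_n}(\mathbb F,\mathbb F)\qquad(n\ge0)$$
as bigraded vector spaces. In particular $H_1=\Lambda(v)$. The bigraded dimensions of $L(G)$ determine $G$, by induction on weight. So (5) gives $H_n\cong L(G_n)$.

Finally, let $n$ be even. The generators with $a=nw$ generate the subalgebra of elements whose degree is $n$ times their weight. This subalgebra has dimension one in each weight. It contains $\gamma_w(v)$, which is non-zero because its iterated coproduct has the component $v^{\otimes w}$. So the subalgebra is $\Gamma(v)$. ∎

### 3.3 Operations on products

A class $z\in\pi_n\mathcal R$ determines a map $\operatorname{Sym}(\tilde{\mathbb F}S^n)\to\mathcal R$ up to homotopy. We write $z_\#:H_n\to\pi_*\mathcal R$ for the induced map. The following is an odd-primary analogue of the vanishing of Dwyer's operations on products [Dw].

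**Lemma 5.** *If $x,y\in\pi_*\mathcal R$ have positive degrees $l$ and $m$, then $(xy)_\#$ vanishes in all weights $w\ge p$.*

*Proof.* Let $P_1=\tilde{\mathbb F}S^l$ and $P_2=\tilde{\mathbb F}S^m$, so that $P_1\otimes P_2\simeq\tilde{\mathbb F}S^{l+m}$. In weight $w$, the map $(xy)_\#$ factors through
$$\mu_w:\operatorname{Sym}^w(P_1\otimes P_2)\to\operatorname{Sym}^wP_1\otimes\operatorname{Sym}^wP_2.$$
We show that $\mu_w$ is zero on homotopy groups. If $H\le G$ is a subgroup of index prime to $p$, the transfer naturally splits the surjection from $H$-coinvariants to $G$-coinvariants. We use this twice.

*The case $w=p$.* Let $C\le\Sigma_p$ be cyclic of order $p$, and let $\eta$ be its reduced real regular representation. By transfer, we may replace $\Sigma_p$-coinvariants by $C$-coinvariants. The resulting map is the linearization of an $(l+m)$-fold suspension of
$$q:(S^{l\eta}\wedge S^{m\eta})/C\longrightarrow S^{l\eta}/C\wedge S^{m\eta}/C.$$
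It suffices to show that $q$ is zero in reduced mod $p$ cohomology.

Let $Z=\bigcup_nS^{n\eta}$. Since $C$ acts freely on $\eta-0$, the space $Z/C$ is the unreduced suspension of the infinite lens space. Similarly, $S^{l\eta}/C$ and $S^{m\eta}/C$ are suspensions of finite lens spaces. Restriction from $Z/C$ to each of them is onto in cohomology. By the Künneth theorem, it therefore suffices to treat
$$q_\infty:(Z\wedge Z)/C\to Z/C\wedge Z/C.$$

The diagonal $Z\to Z\wedge Z$ is a map between contractible spaces, and it is the identity of $S^0$ on fixed points. So it is a $C$-homotopy equivalence. This identifies $q_\infty$ with the reduced diagonal of $Z/C$. That map is zero in reduced cohomology, because cup products vanish in a suspension.

*The case $w\geq p$.* Write $w=pt+u$ with $t\ge1$ and $0\le u<p$. The subgroup $(\Sigma_p\wr\Sigma_t)\times\Sigma_u$ has index prime to $p$ in $\Sigma_w$. Hence
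$$\operatorname{Sym}^t\operatorname{Sym}^p(P_1\otimes P_2)\otimes\operatorname{Sym}^u(P_1\otimes P_2)\to\operatorname{Sym}^w(P_1\otimes P_2)$$
is split surjective. Its composite with $\mu_w$ factors through $\operatorname{Sym}^t(\mu_p)\otimes\mu_u$. The map $\mu_p$ is null-homotopic by the first case, so $\operatorname{Sym}^t(\mu_p)$ is too. ∎

## 4. Proof of Theorem B

### 4.1 The formula and a chain complex

Let $P=\tilde{\mathbb F}Y$, $\mathcal A=\operatorname{Sym}P$ and $\mathcal A'=\mathcal A\langle2\rangle$. In each level these are polynomial rings on the simplices $y$ of $Y$ other than the basepoint.

Define $f:\mathcal A'\to\mathcal A$ by $y\mapsto y^2$. This map is simplicial. It makes $\mathcal A$ levelwise free over $\mathcal A'$, with the square-free monomials as a basis. Moreover
$$\mathcal A\otimes_{\mathcal A'}\mathbb F=\bigoplus_k\tilde{\mathbb F}T_kY.$$
This is the linearization of [RW, Theorem 1.1].

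Choose a homogeneous basis of $V$. By Lemma 4,
$$A=\pi_*\mathcal A=\bigotimes_vH_{|v|}=\Gamma(V)\otimes E,\qquad E=\bigotimes_nL(G_n^-)^{\otimes\dim V_n}.$$
Put $A'=A\langle2\rangle$, and write $v'\in A'$ for the copy of $v$. Proposition 3 gives
$$\mathcal H(Y)\cong\operatorname{Tor}^{A'}(A,\mathbb F).$$

In weight two, $f$ is induced by the diagonal of $Y$, so $f_*(v')=\Delta v$. Hence $f_*$ equals $(\Delta v)_\#$ on the factor $H_{|v|}\langle2\rangle$. Since $f_*$ preserves divided powers, its restriction to $\Gamma(V)\langle2\rangle$ is the map in Theorem B.

Let $\bar V$ be the positive-degree part of $V$.

- If $N$ is open, then $V=\bar V$. Put $\bar A=A$ and $\bar A'=A'$.
- If $N$ is closed, then $V=\mathbb Fe\oplus\bar V$, where $e$ is the class of a point. Here $\Delta e=e^2$, and $\Delta v\in2ev+\Gamma^2(\bar V)$ for $v\in\bar V$. Put $\bar A=A/(e^2)$ and $\bar A'=\bigotimes_{|v|>0}H_{|v|}\langle2\rangle$.

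In the closed case $A$ is free over $\mathbb F[e']$, and $A'=\mathbb F[e']\otimes\bar A'$. So in both cases
$$\mathcal H(Y)\cong\operatorname{Tor}^{\bar A'}(\bar A,\mathbb F).\tag{6}$$
Let $\bar f:\bar A'\to\bar A$ be the induced map, and let $(V)\subset\bar A$ be the ideal generated by $V$.

**Lemma 6.** *The map $\bar f$ kills every generator of $E\langle2\rangle$. If $v$ has positive even degree, then $\bar f(\gamma_i(v'))\in(V)^{2i}$.*

*Proof.* Let $v$ be a basis vector of degree $n>0$. Write $\Delta v=\sum z_t$, where each $z_t$ is either $2ev$ or a product of two homogeneous elements of $\bar V$.

Each map $(z_t)_\#:H_n\to\bar A$ vanishes in weights at least $p$. For a product of elements of $\bar V$, this is Lemma 5. For $2ev$, it holds because $(2ev)_\#=(2e)^wv_\#$ in weight $w$.

Let $I\subset H_n$ be spanned by the elements whose degree is less than $n$ times their weight. By Lemma 4, $I$ is the ideal generated by $G_n^-$, and it lies in weights at least $p$. For degree reasons,
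$$\psi(I)\subset I\otimes H_n+H_n\otimes I.$$
Also $(z+z')_\#=\operatorname{mult}\circ(z_\#\otimes z'_\#)\circ\psi$. It follows that $(\Delta v)_\#$ sends $I$ to zero in $\bar A$. This is the first claim.

For the second claim, $\gamma_i(\sum z_t)$ is the sum of the products $\prod_t\gamma_{i_t}(z_t)$ with $\sum i_t=i$. In $\bar A$, the element $\gamma_l(z_t)$ equals $z_t^l/l!$ for $l<p$, and it vanishes for $l\ge p$. ∎

By Lemma 6 and the Künneth theorem, the right side of (6) is
$$\operatorname{Tor}^{\Gamma(V)\langle2\rangle}(\Gamma(V),\mathbb F)\otimes E\otimes\operatorname{Tor}^{E\langle2\rangle}(\mathbb F,\mathbb F).$$
In the closed case we have reversed the change of rings along $\mathbb F[e']$ in the first factor. Theorem B now follows from (2) and (5). ∎

For later use, let $K$ be the dg algebra (4) associated with $\bar f$. Then $H_*(K)\cong\mathcal H(Y)$. As an algebra,
$$K=\bigotimes_{|v|>0}\Big(L(G_{|v|})\otimes L(G_{|v|+1})\langle2\rangle\Big),\tag{7}$$
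with an extra factor $\mathbb F[e]/(e^2)$ if $N$ is closed. We abbreviate $s(v')$ to $sv$, so that $\partial(sv)=\Delta v$.

Let $J\subset K$ be the ideal generated by $V$. Its power $J^i$ is spanned by the monomials with at least $i$ factors of weight one. Lemma 6 and (4) give
$$\partial K\subset J^2,\qquad \bar f(g)\in J^3\ \text{ for every generator } g \text{ of }\bar A'\text{ of weight}>2.\tag{8}$$

### 4.2 Non-orientable manifolds with untwisted coefficients

This subsection is not needed for Theorem A. Let $N$ be the interior of a compact, connected, triangulated, non-orientable manifold $M$ of even dimension. Put
$$V=H_*(M,\partial M;\mathbb F^{\rm or}),\qquad V'=H_*(M,\partial M;\mathbb F).$$
The dual of the twisted cup product gives $\Delta:V'\to\Gamma^2V$. Then $\bigoplus_{i,k} H^{dk-i}(B(N,k);\mathbb F)$ is isomorphic to
$$\operatorname{Tor}^{\Gamma(V')\langle2\rangle}(\Gamma(V),\mathbb F)\otimes\bigotimes_{n\ge3}L(G_n^-)^{\otimes\dim V_n}\otimes L(\Phi G_n^-)\langle2\rangle^{\otimes\dim V'_n}.$$

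To see this, order the vertices of $M$ and lift the resulting simplicial set to the orientation cover $\tilde M$, with deck involution $\theta$. Put $Y=M/\partial M$ and $\tilde Y=\tilde M/\partial\tilde M$, adding a disjoint basepoint if the boundary is empty. Let $P=\tilde{\mathbb F}\tilde Y/(1+\theta)$. Define
$$f:\operatorname{Sym}(\tilde{\mathbb F}Y)\langle2\rangle\to\operatorname{Sym}P$$
by sending a simplex to the square of either lift. This map is again levelwise free.

Let $G=\mathbb Z/2\wr\Sigma_k$. Let $\chi$ be the character of $G$ that is non-trivial on each $\mathbb Z/2$ and trivial on $\Sigma_k$. In weight $k$, the quotient of $\operatorname{Sym}P$ by the squares of the simplices is
$$\tilde{\mathbb F}[\tilde Y^{\wedge k}/D]\otimes_G\chi,$$
where $D$ consists of the tuples with two entries in the same $\theta$-orbit.

The space $|\tilde Y^{\wedge k}/D|$ is the one-point compactification of an oriented $G$-cover of $B(N,k)$. Since $d$ is even, $G$ acts on its orientation by $\chi$. By Poincaré duality, the displayed complex computes $H^{dk-*}(B(N,k);\mathbb F)$. Since $V_0=0$, the argument for the open case in §4.1 applies and gives the formula.

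## 5. Proof of Theorem A

### 5.1 Vanishing

**Proposition 7.** *Let $p$ be any prime, and suppose that $\tilde H_i(\bar N;\mathbb F_p)=0$ for $i\le r$. Then $\delta_p(k)\ge\sigma_{r,p}(k)$ if $N$ is open, and $\delta_p(k)\ge\tau_{r,p}(k)$ if $N$ is closed.*

*Proof.* Lemma 2 handles $p=2$, so let $p$ be odd. Consider the factors of (7) belonging to a basis vector of degree $n\ge r+1$. By Lemma 4(a) and (b):

- a generator of $L(G_n)$ has odd weight $q=p^j$ and defect at least $n+q-2\ge r+q-1$;
- a generator of $L(G_{n+1})\langle2\rangle$ has weight $2p^j$ and defect at least $n-1\ge r$.

So the weights of the factors of a monomial not containing $e$ form a $p$-partition, and the defect of the monomial is at least the cost of that partition. This proves the open case.

Now let $N$ be closed. Call the generators of weight $1$ or $2$ *light*; these are $e$, the $v$ and the $sv$. Call the other generators *heavy*. Then $K=K_{\rm light}\otimes K_{\rm heavy}$ as an algebra, and $K_{\rm light}$ is a subcomplex.

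Filter $K$ decreasingly by the weight of the light factor. This filtration is finite in each total weight. Since $\partial K_{\rm heavy}\subset J^2$ by (8), the associated graded complex is
$$(K_{\rm light},\partial)\otimes(K_{\rm heavy},0).$$
Monomials in $K_{\rm heavy}$ give $p$-partitions with no part $1$ or $2$. It therefore suffices to show that $H_*(K_{\rm light})$ has defect at least $c_r(m)$ in weight $m$.

This is clear for $m=0$. A light monomial of weight $m\geq1$ contains $e$ at most once, so it has at least $\lfloor m/2\rfloor$ other factors. Its defect is thus at least $r\lfloor m/2\rfloor-1$. This settles $m\ne2$.

In weight two the complex is
$$s\bar V\longrightarrow e\bar V\oplus\Gamma^2\bar V.$$
Its first component, $sv\mapsto2ev$, is an isomorphism. So its homology is isomorphic to $\Gamma^2\bar V$, which has defect at least $2r$. ∎

Together with (3), this proves both inequalities of Theorem A.

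### 5.2 Equality

Assume the relevant hypothesis on $b$. If the minimum defining $\sigma_r(k)$ or $\tau_r(k)$ is attained at $p=2$, equality follows from Lemma 2. This is always so when $r=0$.

We may therefore assume that $r\ge1$, and that the minimum is attained at an odd prime $p$ but not at $2$. In particular it is at most $r\alpha(k)-1$.

Choose an optimal partition $\lambda$ in the open case, and an optimal pair $(m,\lambda)$ in the closed case. The odd parts of $\lambda$ are distinct, since merging two equal odd parts lowers the cost. Let $\ell(\lambda)$ be the number of parts. Each part costs at least $r$, and $c_r(m)\ge r\lfloor m/2\rfloor-1$. Hence
$$\ell(\lambda)\le\alpha(k)\quad\text{(open case)},\qquad \ell(\lambda)+\lfloor m/2\rfloor\le\alpha(k)\quad\text{(closed case)}.\tag{9}$$
We construct a non-zero class in $H_*(K)$ of weight $k$ with the optimal defect.

Let $W=V_{r+1}$, with basis $v_1,\dots,v_\nu$. Then $\nu\ge b$. We have $\Delta v_i=0$ in the open case and $\Delta v_i=2ev_i$ in the closed case. So $\bar f$ kills every generator in the factor $H_{r+1}\langle2\rangle$ belonging to $v_i$, except for $v_i'$ in the closed case.

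By Lemma 4(c), for each $j\ge0$ the algebra $H_{r+1}$ has a generator of bidegree $(r+2p^j-1,p^j)$. Let $x_j\in\bar A$ be this generator in the factor belonging to $v_1$. Let $g_{j,i}\in\bar A'$ be its copy in the factor belonging to $v_i$, and put $y_{j,i}=sg_{j,i}$. Then:

- $x_j$ has weight $p^j$ and defect $r+p^j-1$;
- $y_{j,i}$ has weight $2p^j$ and defect $r$, so its degree has the parity of $r$.

Let $n_j$ be the number of parts of $\lambda$ equal to $2p^j$. Define
$$u=\prod_{p^j\in\lambda}x_j\cdot\prod_jU_j,\qquad U_j=\begin{cases}\gamma_{n_j}(y_{j,1}),&r\text{ even},\\ y_{j,1}\cdots y_{j,n_j},&r\text{ odd}.\end{cases}$$
For odd $r$, (9) gives $n_j\le\nu$, so this makes sense.

The element $u$ is a non-zero multiple of a monomial, and its defect is $\operatorname{cost}(\lambda)$. It is a cycle by (4); in the closed case this uses $n_0=0$.

**Open case.** The monomial $u$ has at most one factor of weight one, so $u\notin J^2$. By (8) it is not a boundary. This proves (a).

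**Closed case, $m=0$ or $m$ odd.** Now $u$ has no factor of weight one. If $m=0$, use $u$ itself.

If $m=2t+1$, choose $0\ne y\in\Gamma^t(sW)$. For odd $r$ this is possible by (9). The element $eyu$ is a cycle, because $\partial y\in eK$ and $e^2=0$. It does not lie in $J^2$, so it is not a boundary. Its defect is $tr-1+\operatorname{cost}(\lambda)$, as required.

**Closed case, $m=2t+2$.** By (4) and (8), the complex $K/J^3$ is a tensor product $Q\otimes R$. Here
$$Q=\big(\mathbb F\oplus V\oplus\Gamma^2V/\mathbb Fe^2\big)\otimes\Gamma(s\bar V),$$
and $R$ is the product of all remaining factors. The differential on $R$ is zero. For the factors $\Gamma(\varphi v')$, this holds because $(\Delta v)^{p-1}\in J^4$.

The differential of $Q$ vanishes on its second and third summands. It sends $\Gamma^{t+1}(s\bar V)$ into $(\Gamma^2V/\mathbb Fe^2)\otimes\Gamma^t(s\bar V)$.

The element $u$ is non-zero in $R$. It therefore suffices to find a cycle $z$ of $K$, lying in $(\Gamma^2V/\mathbb Fe^2)\otimes\Gamma^t(s\bar V)$ and of defect $c_r(m)$, that is not a boundary in $Q$. Then $zu$ is the required class.

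If $t=0$, take any non-zero $z\in\Gamma^2W$. Such an element exists, since either $W$ has even degree or $\nu\ge2$. Its defect is $2r$. It is not a boundary, because the $e\bar V$-component of $\partial(sv)$ is $2ev$.

If $t\ge1$, the space $eW\otimes\Gamma^t(sW)$ consists of cycles of $K$ of defect $(t+1)r-1=c_r(m)$. For degree reasons, any boundary of $Q$ in this space comes from $\Gamma^{t+1}(sW)$. We now count dimensions, as [Ya] does rationally for $r=0$. The space $\Gamma^t(sW)$ is non-zero, by (9) when $r$ is odd, and
$$\frac{\dim\Gamma^{t+1}(sW)}{\dim\Gamma^t(sW)}=\begin{cases}(\nu+t)/(t+1),&r\text{ even},\\(\nu-t)/(t+1),&r\text{ odd}.\end{cases}$$
Both ratios are less than $\nu$; in the even case this uses $\nu\ge2$ and $t\ge1$. So some $z\in eW\otimes\Gamma^t(sW)$ is not a boundary in $Q$. This proves (b). ∎

## 6. Consequences

### 6.1 Proof of Corollary 1

Every part costs at least $r$, so $\sigma_r(k)\ge r$. For $r\ge1$ and $k\geq 2$, equality means that $k$ is a single even part, that is, $k=2p^j$.

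Next, $\tau_{r,2}(k)\ge r-1$. For $r\ge1$, equality holds exactly when $k-1$ is a power of $2$.

For odd $p$, the choices $m=0$, $m=2$ and $m\ge4$ give at least $r$, $2r$ and $2r-1$ respectively. The choices $m=1$ and $m=3$ give at least $r-1$. For $r\ge1$, they achieve $r-1$ exactly when $k=2p^j+1$. This proves the first assertion and (i).

For (ii), the upper bound follows from (3) and Lemma 2. Let $\ell(k)$ be the least number of parts in a $p$-partition of $k$, over all primes $p$. The definitions give $\sigma_1(k)\ge\ell(k)$ and $\tau_1(k)\ge\ell(k)-2$. So it suffices to show that only $o(n)$ integers $k\le n$ satisfy
$$\ell(k)\le C:=\lceil(\log n)^{1-\varepsilon}\rceil+2.$$
Such a $k$ is a sum of at most $2C$ powers of a single prime $p$.

If $p>\sqrt n$, then $k=ap+a'$ with $0\le a,a'\le2C$. By Chebyshev's bound, the number of these $k$ is at most
$$(2C+1)\Big(1+\sum_{a=1}^{2C}\pi(n/a)\Big)=O\Big(\frac{nC\log C}{\log n}\Big)=o(n).$$
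Each prime $p\le\sqrt n$ contributes at most $(2+\log_2n)^{2C}=n^{o(1)}$ values of $k$. This proves (ii).

For (iii), given $k$, choose an odd prime $p>k$ with $H_1(\bar N;\mathbb F_p)=0$. Proposition 7, with $r=1$, gives $\delta_p(k)\ge\lfloor k/2\rfloor-1$. So $H^i(B(N,k);\pm\mathbb Z)$ is finite for $i>(d-1)k-\lfloor k/2\rfloor+1$.

By Lemma 2, the top non-zero group lies in degree at least $(d-1)(k-\alpha(k))$. It is therefore finite as soon as $\lfloor k/2\rfloor-1>(d-1)\alpha(k)$. For orientable $N$, the hypothesis of (iii) is equivalent to Yameen's condition $b_{d-1}(N)=0$, by duality. ∎

### 6.2 The torus

We illustrate Theorem B in a case where the full answer was not known. For a field $F$, put
$$P_F(t,u)=\sum_{i,k}\dim H_i(B(S^1\times S^1,k);F)\,t^iu^k.$$

**Corollary 8.** *For every prime $p\ge5$,*
$$P_{\mathbb F_p}(t,u)=P_{\mathbb Q}(t,u)\prod_{j\ge1}\frac{1+t^{2p^j-1}u^{2p^j}}{1-t^{2p^j-2}u^{2p^j}}.$$

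*Proof.* Here $V$ has a basis $e,a,b,x$ in degrees $0,1,1,2$, with
$$\Delta a=2ea,\qquad\Delta b=2eb,\qquad\Delta x=2ex+2ab.$$
Modulo $e^2$ we have $(\Delta x)^3=0$, and $\gamma_i(\Delta x)=0$ for $i\ge3$.

So for $p\ge5$, the exterior algebras on the $s\gamma_{p^j}(x')$ and the divided power algebras on the $\varphi\gamma_{p^{j-1}}(x')$, for $j\ge1$, split off from $K$ with zero differential. By (2) they contribute the displayed product. Let $K_0$ be the remaining factor.

Put $\xi=sx$ and $\Omega^i=\Lambda^i(a,b)\otimes\Gamma(x,sa,sb)$. Let $D$ be the $\Gamma(x)$-linear derivation that kills $a,b,\xi$ and satisfies
$$D\gamma_i(sa)=a\gamma_{i-1}(sa),\qquad D\gamma_i(sb)=b\gamma_{i-1}(sb).$$
The sequence $0\to\Gamma(x)\to\Omega^0\to\Omega^1\to\Omega^2\to0$ is exact in every characteristic. On $K_0$,
$$\partial=2(ab\,\partial_\xi+e\kappa),\qquad\kappa=D+x\,\partial_\xi,$$
where $\partial_\xi$ is differentiation with respect to $\xi$.

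Both $eK_0$ and $K_0/eK_0$ have homology $\Omega^0\oplus\Omega^1\oplus\xi\Omega^1\oplus\xi\Omega^2$, up to the weight shift by $e$. The connecting map is induced by $2\kappa$. The map induced by $\kappa$ kills $\Omega^1$ and $\xi\Omega^2$. On the other two summands it is
$$h+\xi\omega\longmapsto Dh+x\omega-\xi D\omega.$$
By exactness, the kernel of this last map consists of the elements $h_0-xg+\xi Dg$, with $h_0\in\Gamma(x)$ and $g\in\Omega^0$. It is thus an extension of $\xi D\Omega^0$ by $\Gamma(x)$, and its bigraded dimensions do not depend on $p$. Hence neither do those of $H_*(K_0)$.

For a fixed weight and sufficiently large $p$, we have $K=K_0$ in that weight, and the mod $p$ Betti numbers equal the rational ones. So $H_*(K_0)$ contributes $P_{\mathbb Q}$. ∎

At $k=2p$ the excess over the rational Betti numbers is $t^{2p-2}+t^{2p-1}$. So for $p\ge5$, the $p$-primary torsion of $H_*(B(S^1\times S^1,2p);\mathbb Z)$ is non-zero, cyclic, and concentrated in degree $2p-2$. This recovers the existence result of [IR]. It also shows that there is no $p$-torsion in degree $2p-1$, which that paper left open.

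## References

[BCM] C.-F. Bödigheimer, F. R. Cohen, R. J. Milgram, *Truncated symmetric products and configuration spaces*, Math. Z. 214 (1993).

[BCT] C.-F. Bödigheimer, F. R. Cohen, L. Taylor, *On the homology of configuration spaces*, Topology 28 (1989).

[BS] A. Bianchi, A. Stavrou, *Homology of configuration spaces of surfaces modulo an odd prime*, arXiv:2307.08664.

[Ca] H. Cartan, *Algèbres d'Eilenberg–MacLane et homotopie*, Séminaire Henri Cartan 7 (1954/55).

[Co] F. R. Cohen, *The homology of $C_{n+1}$-spaces*, in Lecture Notes in Math. 533, Springer, 1976.

[Do] A. Dold, *Homology of symmetric products and other functors of complexes*, Ann. of Math. 68 (1958).

[Dw] W. G. Dwyer, *Homotopy operations for simplicial commutative algebras*, Trans. Amer. Math. Soc. 260 (1980).

[IR] N. Idrissi, V. Roca i Lucio, *Odd-primary torsion in the homology of unordered configurations on the torus*, arXiv:2607.23459.

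[Ka] S. Kallel, *Symmetric products, duality and homological dimension of configuration spaces*, Geom. Topol. Monogr. 13 (2008), 499–527.

[Kn] B. Knudsen, *Betti numbers and stability for configuration spaces via factorization homology*, Algebr. Geom. Topol. 17 (2017).

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[Ri] B. Richter, *Divided power structures and chain complexes*, Contemp. Math. 504 (2009).

[RW] O. Randal-Williams, *Configuration spaces as commutative monoids*, with an appendix with Q. P. Ho, arXiv:2306.02345.

[Ta] J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957).

[We] J. E. West, *Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk*, Ann. of Math. 106 (1977).

[Ya] M. Yameen, *Arithmeticity for integral cohomological dimension of configuration spaces of manifolds*, arXiv:2305.06604.
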